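# Partially Observable MDPs with Adversarial Rewards and Bandit Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a partially observable Markov decision process with unknown stochastic dynamics, played along a single trajectory. An adversary sets the reward of each action-observation pair on each round, and the agent receives bandit feedback. We assume only that the hidden states communicate: policies need not mix, and observations need not identify the state or the dynamics. We give an algorithm, *Shadow*, whose regret against any fixed finite class of finite-memory policies is $\tilde O(T^{2/3})$. When the dynamics are known, it competes with any $N$ history-dependent policies, with logarithmic dependence on $N$. The rate is optimal up to logarithmic factors, since it cannot be improved even for deterministic, fully observed dynamics. This answers a question of Arora, Dekel and Tewari. The result is information-theoretic, and the algorithm is not computationally efficient.

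## 1 INTRODUCTION

An agent that acts over time can be uncertain about its rewards, about the effects of its actions, and about its own state. The theory of online Markov decision processes (MDPs) treats the first uncertainty in its harshest form, by handing the rewards to an adversary, but it takes the state to be visible. The theory of partially observable MDPs (POMDPs) hides the state, but it usually fixes the rewards. Its regret bounds also tend to require informative observations, together with mixing or resets.

Here we allow all three uncertainties at once. On round $t$ the agent is in a hidden state $s_t$. It performs an action $a_t$, receives an observation $o_t$, and moves to a random next state. We call $y_t=(a_t,o_t)$ the *output* of the round. The agent earns $r_t(y_t)\in[0,1]$ and sees no other value of $r_t$. The functions $r_1,\dots,r_T$ are arbitrary and are fixed before play begins. For example, a firm may operate a machine whose condition it cannot inspect, and sell whatever the machine produces at prices that follow no statistical model.

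Given a finite class $\Pi$ of policies, the agent's *regret* is

$$\max_{\pi\in\Pi}\ \max_{s}\ \mathbb E\left[\sum_{t=1}^T r_t(y_t^{\pi,s})\right]-\mathbb E\left[\sum_{t=1}^T r_t(y_t)\right],$$

where $(y^{\pi,s}_t)$ are the outputs of $\pi$ when it starts in state $s$. The competitor may therefore choose its initial state, while the agent's initial state is arbitrary.

Arora et al. (2012a) obtained regret $\tilde O(T^{3/4})$ for deterministic dynamics and a visible state, assuming only that the states are suitably connected. They asked whether a similar result holds when the state is partially observable. The optimal rate in their setting turned out to be $\tilde\Theta(T^{2/3})$ (Dekel and Hazan, 2013; Dekel et al., 2014).

Our main result (Theorem 4) is that the same rate is attainable in every communicating POMDP, even when the dynamics are unknown. Thus hiding the state does not change the minimax exponent. To our knowledge, no bound of the form $T^{1-c}$ was previously available for this problem, even with known dynamics. We call the algorithm *Shadow* because it must follow a competitor whose position it cannot see.

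The algorithm combines two ideas. The first is that, by abandoning unpromising runs at the right moments, the agent can imitate any policy from any hidden state for $\ell$ rounds with about $\sqrt\ell$ errors. This cost is unavoidable, and it makes every interruption for exploration expensive. The second idea is to explore on a random Cantor-like set of rounds, which leaves long stretches uninterrupted. Such clustered samples give reward estimates of high variance. However, the excess variance is caused by trends in the rewards, and the agent earns it back by following those trends.

### 1.1 RELATED WORK

Online MDPs were introduced by Even-Dar et al. (2009), and Neu et al. (2010) studied them under bandit feedback. Both papers assume that every policy mixes. For communicating MDPs with known stochastic transitions, Chandrasekaran and Tewari (2023) obtained $\tilde O(\sqrt T)$ regret with full information, and Dai et al. (2022) obtained $\tilde O(T^{2/3})$ with bandit feedback. These analyses steer the agent to the state of the policy it wants to follow, at a cost independent of $T$. Section 2.1 shows that this is impossible in a POMDP.

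For fixed rewards, Even-Dar et al. (2005) showed that near-optimal average reward is attainable in any connected POMDP. Our restarts are a version of their approximate resets. Regret bounds for fixed rewards are known under further conditions, such as ergodicity, identifiability, a known observation model, or a bounded bias function (Xiong et al., 2021; Jafarnia-Jahromi et al., 2022; Russo et al., 2025). Liu et al. (2022) treat episodic POMDPs with revealing observations, and Arora (2026) extends that approach to games against adaptive opponents.

The closest work on hidden states and adversarial rewards is the hidden bandit problem of Feige et al. (2014). It is a known, communicating, two-state POMDP in which the adversary assigns rewards to the *hidden* states. Their Theorem 6 shows that its regret is $\Omega(T/\log^{3/2}T)$. Our theorem therefore fails badly without the convention that rewards depend on actions and observations.

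Several of our tools are standard. These include exponential weights with importance-weighted estimates (Auer et al., 2002), exploration at random times (Cesa-Bianchi et al., 2013), likelihood confidence sets (as in Liu et al., 2022), and the counting of ladder points (Feller, 1971). Kapralov and Panigrahy (2011) and Daniely and Mansour (2019) use trend following on several time scales in full-information problems. Dekel et al. (2014) and Feige et al. (2014) use multi-scale trees for other purposes. The new ingredients are the imitation theorem of Section 3 and the variance cancellation of Section 4.

## 2 PRELIMINARIES

Fix finite sets $\mathcal A$ of actions and $\mathcal O$ of observations, and let $\mathcal Y=\mathcal A\times\mathcal O$. A POMDP $M$ consists of a finite state set $\mathcal S$ and a kernel $f(o,s'\mid s,a)$. We write $M^\star$ for the true POMDP. The horizon $T\ge16$ is known. The notation $O(\cdot)$ hides absolute constants. The notation $\tilde O(\cdot)$ hides powers of $\log T$ when all other parameters are fixed.

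A *policy* has a finite set of memory states, one of which is initial. Each memory state specifies a distribution over actions. The next memory state is determined by the current one and the output. Over $T$ rounds, any rule that chooses actions from past outputs has this form.

Let $N=|\Pi|$. Let $\mathcal C$ be the disjoint union of the memory states of the policies in $\Pi$, together with one extra state $c_0$ that plays uniformly at random forever. Put $m=|\mathcal C|$. A *configuration* is a pair $z=(s,c)\in\mathcal S\times\mathcal C$, and $P_{M,z}$ is the law of the outputs generated from $z$ in $M$.

**Assumption 1.** *The agent is given $d$, $p>0$, and a policy called the sweep. Running the sweep for $d$ rounds from any state ends in each state with probability at least $p$.*

The assumption implies $|\mathcal S|\le1/p$. If the transition graph is strongly connected and aperiodic, then uniformly random actions form a sweep for some $d$ and $p$. If the graph is strongly connected with period $q$, we can merge $q$ rounds (or any multiple of $q$) into one round, whose action is a plan for those rounds. The assumption then holds on the cyclic class of the initial state, and our rate holds against competitors that start in that class.

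As a special case, take a known deterministic MDP with $n$ visible states, in which every ordered pair of states is joined by a walk of length $d-1$. The sweep spends one round observing the state and then walks to a uniformly random state, so $p=1/n$.

Let $D$ be the least power of $4$ with $D\ge d\lceil(2/p)\log T\rceil$. A round is *idle* if the agent discards its output and its reward. A *restart* is a stretch of $D$ idle rounds that ends with $\lceil(2/p)\log T\rceil$ consecutive sweeps.

The transition matrix of the sweep has entries at least $p$. It therefore has a stationary distribution $\rho_M\ge p$, and the state after a restart is within $T^{-2}$ of $\rho_M$ in total variation, whatever came before. There are at most $T$ restarts. By coupling, at a cost of at most $1$ in the regret, we may assume that each restart draws the state from $\rho_M$ independently of everything else. We do so from now on.

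A *run from $c$* consists of a restart, after which the agent follows the policy from memory state $c$ for as long as it chooses. Its outputs have law

$$Q_{M,c}=\sum_{s'}\rho_M(s')P_{M,(s',c)}\ \ge\ p\,P_{M,(s,c)}\qquad\text{for every }s. \tag{1}$$

We write $Q^h_{M,c}$ for the law of the first $h$ outputs.

### 2.1 SWITCHING POLICIES DOES NOT HAVE CONSTANT COST

Consider two states, *good* and *bad*, and two actions. *Stay* preserves the state, and *shuffle* redraws it uniformly. The observation is a bit with mean $1/2+\epsilon$ in the good state and $1/2$ in the bad state. The reward equals the observation. Assumption 1 holds with $d=1$ and $p=1/2$.

Take $\epsilon=1/(8\sqrt\ell)$ and follow any agent for $\ell$ rounds after a shuffle. The relative entropy between this process and the one with $\epsilon=0$ is at most $4\epsilon^2\ell=1/16$. When $\epsilon=0$, the state is uniform on every round. By Pinsker's inequality, the agent is in the good state with probability at most $3/4$ on each round. It therefore loses at least $\sqrt\ell/32$ to a competitor that stays in the good state.

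The usual response to switching costs is to hold each policy for a batch of $\ell$ rounds (Arora et al., 2012b). With a cost of $\sqrt\ell$ per batch, that analysis gives $T/\sqrt\ell+\sqrt{\ell T}$, which is at least $T^{3/4}$. We must first show that $\sqrt\ell$ is the worst possible cost, and then improve on batching.

## 3 SOLUTION FOR A FIXED TARGET

We begin with a problem that involves no learning of rewards. The agent is told which process to imitate, and it has only rough knowledge of the dynamics.

Let $B\le T$ be a power of $4$. A finite set $\mathcal V$ of POMDPs satisfying Assumption 1 is *$B$-close* if

$$\mathrm{TV}\big(Q^h_{M,c},Q^h_{M',c}\big)\le\sqrt{h/B}$$

for all $M,M'\in\mathcal V$, $c\in\mathcal C$ and $h\in\{1,4,16,\dots,B\}$. Fix such a set. Put $\delta_h=0$ if $|\mathcal V|=1$, and $\delta_h=\sqrt{h/B}$ otherwise. By Eq. (1), every event $E$ determined by the first $h$ outputs satisfies

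$$Q_{M',c}(E)\ \ge\ p\,P_{M,(s,c)}(E)-\delta_h\qquad\text{for all }M,M'\in\mathcal V,\ s,\ c. \tag{2}$$

Fix a power of four $\ell$ with $D\le\ell\le B$. A *block strategy* fills $\ell$ rounds with idle rounds and runs. Its decisions depend only on its own randomness and on the outputs of these runs, and not on rewards. Its *record* is the string $\hat y\in\mathcal Y_*^\ell$ of outputs, where $\mathcal Y_*=\mathcal Y\cup\{*\}$ and idle rounds are written as $*$.

A *target* is a distribution $\nu$ over pairs $(M,z)$ with $M\in\mathcal V$. We write $P_\nu$ for the corresponding mixture of the laws $P_{M,z}$. A *test* is a function $g:\mathcal Y_*^\ell\to\mathbb R$ that changes by at most $1$ when one symbol is changed. We want a single strategy whose record scores almost as well as $P_\nu$ on every test.

Suppose first that the test $g$ is known. For strings $u$ of length $\ell$, put $G(u)=g(u)$. For shorter strings, define by backward recursion

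$$H(u)=\max\Big\{G(u*),\ \max_{c,\sigma}\ \min_{M\in\mathcal V}\ \mathbb E_{v\sim Q_{M,c}}\,G\big(u*^Dv_{1:\sigma}\big)\Big\}, \tag{3}$$

$$G(u)=\min\Big\{H(u),\ \max_{y\in\mathcal Y_*}G(uy)\Big\}. \tag{4}$$

Here $c\in\mathcal C$, and $\sigma$ ranges over stopping times of $v$ with $0\le\sigma\le\ell-|u|-D$. The second option in Eq. (3) is absent when $|u|+D>\ell$.

---

**Algorithm 1**: Imitation with a known test

**input:** length $\ell$, set $\mathcal V$, test $g$

Start with the empty record $u$. While $|u|<\ell$:

- If $H(u)=G(u*)$, idle for one round.
- Otherwise, take a maximizing pair $(c,\sigma)$ in Eq. (3) and perform a run from $c$, stopped at $\sigma$.
- Append the new symbols to $u$.

---

Backward induction gives two facts. First, since $G\le H$, Algorithm 1 achieves $\mathbb E\,g(\hat y)\ge G(\emptyset)$ in every $M\in\mathcal V$. Second, changing one symbol of $u$ changes $G(u)$ by at most $1$. Since $G(u*)\le G(u)\le\max_yG(uy)$, the second fact implies

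$$|G(uy)-G(u)|\le1\qquad\text{for all }y\in\mathcal Y_*. \tag{5}$$

The cap in Eq. (4) is there to ensure this property.

**Theorem 1.** *For every target $\nu$ and every distribution $\psi$ on $\mathcal V$, there is a block strategy with the following property. If the environment is drawn from $\psi$, then for all tests $g$,*

$$\mathbb E\,g(\hat y)\ \ge\ \mathbb E_{y\sim P_\nu}\,g(y_{1:\ell})-\kappa\sqrt\ell .$$

*Here $\kappa=O(\sqrt{D/p})$ if $|\mathcal V|=1$, and $\kappa=O\big(D(101/p)^{\log_2\log_2T}\big)$ in general. The strategy is idle on the last $D$ rounds.*

The main step is to bound $G(\emptyset)$ from below. We do this by following $G$ along a trajectory of the *target*. Draw $(M,z_1)\sim\nu$, generate $y_1,z_2,y_2,\dots$ in $M$, and let $\mathcal F_t$ be generated by $M$, $z_{1:t+1}$ and $y_{1:t}$. Put

$$X_t=G(y_{1:t})-G(\emptyset).$$

The increments of $X$ lie in $[-1,1]$, and $\mathbb EX_\ell=\mathbb E_{P_\nu}g-G(\emptyset)$.

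Say that a *$(k,U,h)$-rise* starts at time $\tau$ if there is a time $t$ with $\tau<t\le\min\{\tau+h,\ell\}$ such that $X_t\ge X_\tau+U$, and $X_{t'}>X_\tau-k$ for all $t'\in[\tau,t]$. Rises must be rare, since otherwise a run that waits for one would beat the maximum in Eq. (3).

**Lemma 2.** *Let $k\ge D$ and $U\ge2D$, and let $h\le B$ be a power of $4$. For any stopping time $\tau$, the conditional probability given $\mathcal F_\tau$ that a $(k,U,h)$-rise starts at $\tau$ is at most $(6k/U+\delta_h)/p$.*

*Proof.* Let $\tau'$ be the first time $t\ge\tau$ at which $G(y_{1:t})=H(y_{1:t})$, or $\ell$ if there is none. By Eq. (4), $X$ does not increase between $\tau$ and $\tau'$. So if a rise starts at $\tau$, one also starts at $\tau'$. We may therefore assume that $u=y_{1:\tau}$ satisfies $G(u)=H(u)$. A rise lasts at least $U>D$ rounds, so we may also assume $\tau+D<\ell$.

For an output sequence $v$, put $W_i=G(u*^Dv_{1:i})-G(u)$. Let $\sigma$ be the first $i$ at which $W_i\le-k-D$, or $W_i\ge U-D$, or $i=\min\{h,\ell-\tau-D\}$. Let $E$ be the event $W_\sigma\ge U-D$.

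By Eq. (5), we always have $W_\sigma\ge-(k+D+1)$. By Eq. (3) and $G(u)=H(u)$, for each $c$ there is an $M'\in\mathcal V$ with

$$0\ \ge\ \mathbb E_{Q_{M',c}}W_\sigma\ \ge\ (U-D)\,Q_{M',c}(E)-(k+D+1).$$

Thus $Q_{M',c}(E)\le6k/U$. Eq. (2) now gives $P_{M,z}(E)\le(6k/U+\delta_h)/p$ for every $M\in\mathcal V$ and every $z$.

Finally, take $v=(y_{\tau+D+1},y_{\tau+D+2},\dots)$. Given $\mathcal F_{\tau+D}$, its law is one of the $P_{M,z}$. The strings $u*^Dv_{1:i}$ and $y_{1:\tau+D+i}$ differ in $D$ places, so $|W_i-(X_{\tau+D+i}-X_\tau)|\le D$. Hence a rise starting at $\tau$ forces $v\in E$. $\square$

Next we show that a process with few rises cannot gain much. For an integer $k\ge D$, define the *$k$-walk* of $X$ as follows. It starts at level $0$. From level $x$, it steps to $x+k$ or $x-k$ at the first time that $X\ge x+k$ or $X\le x-k$, respectively.

The process $X$ is always at distance less than $k$ from the current level. At the *step times*, among which we include time $0$, the distance is less than $1$. Let $n_k$ be one plus the expected number of upward steps by time $\ell$. A step takes at least $k$ rounds, so

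$$\mathbb EX_\ell\le k\,n_k\qquad\text{and}\qquad n_D\le1+\ell/D. \tag{6}$$

**Lemma 3.** *Suppose $\mathbb EX_\ell\ge0$. Let $K\ge4$ be even, and let $h\le B$ be a power of $4$ with $\delta_h\le1/K$. Then*

$$n_{Kk}\ \le\ 1+\frac\ell h+\frac{100}{pK^2}\,n_k .$$

*Proof.* The final level of the $k$-walk exceeds $X_\ell-k$, and $\mathbb EX_\ell\ge0$. So the expected number of downward steps exceeds that of upward steps by at most one. The expected number of step times is therefore at most $2n_k$. By Lemma 2, the expected number of step times at which a $(2k,Kk/2,h)$-rise starts is at most

$$2n_k\cdot\frac{24/K+\delta_h}{p}\ \le\ \frac{50\,n_k}{pK}. \tag{7}$$

The $Kk$-walk leaves a level $x$ exactly when the $k$-walk next reaches $x\pm Kk$. At most $\ell/h$ of its steps last longer than $h$ rounds. Consider any other upward step, from $x$ to $x+Kk$. For each $j=0,\dots,K/2-1$, let $\tau$ be the last step time of the $k$-walk at level $x+jk$ during this step.

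From $\tau$ to the end of the step, $X$ stays above $x+(j-1)k\ge X_\tau-2k$. At the end, $X\ge x+Kk\ge X_\tau+Kk/2$. So a $(2k,Kk/2,h)$-rise starts at $\tau$.

Each such upward step thus supplies $K/2$ of the times counted in Eq. (7), and different steps supply different times. Dividing Eq. (7) by $K/2$ proves the lemma. $\square$

*Proof of Theorem 1.* Fix a test $g$. We bound $\mathbb EX_\ell$ from above, and we may assume that it is nonnegative.

Suppose $|\mathcal V|=1$. Apply Lemma 3 once, with $k=D$, $h=\ell$, and $K$ the least even integer that is at least $\max\{4,\sqrt{\ell/(pD)}\}$. By Eq. (6), we get $n_{KD}\le202$ and $\mathbb EX_\ell\le202KD=O(\sqrt{\ell D/p})$.

In the general case, the condition $\delta_h\le1/K$ forces us to proceed in stages. If $D>\sqrt\ell$, then $\mathbb EX_\ell\le\ell\le D\sqrt\ell$. Otherwise start from $k=D$ and write $k=2^{-i}\sqrt\ell$. While $i\ge4$, take

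$$K=2^{\lfloor i/2\rfloor},\qquad h=(Kk)^2,$$

and replace $k$ by $Kk$. This replaces $i$ by $\lceil i/2\rceil$. Lemma 3 applies because $\delta_h\le Kk/\sqrt\ell=2^{-\lceil i/2\rceil}\le1/K$. In terms of $b_k=n_kk^2/\ell$, it gives

$$b_{Kk}\le2+(100/p)\,b_k,$$

and initially $b_D\le2D$. After at most $\log_2\log_2T$ stages we have $k\ge\sqrt\ell/8$ and $b_k\le2D(101/p)^{\log_2\log_2T}$. Eq. (6) then gives $\mathbb EX_\ell\le b_k\ell/k\le8b_k\sqrt\ell$.

We have shown that, for each test, Algorithm 1 satisfies the required inequality in every $M\in\mathcal V$, and hence when $M\sim\psi$. There are finitely many deterministic block strategies. The tests with $g(*^\ell)=0$ form a polytope, and $\mathbb E\,g(\hat y)-\mathbb E_{P_\nu}g$ is bilinear in $g$ and the mixed strategy. The minimax theorem gives one mixed strategy that works for all tests.

Making the last $D$ rounds idle changes at most $D\le\sqrt{D\ell}$ symbols, which we absorb in $\kappa$. $\square$

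## 4 SOLUTION TO THE GENERAL PROBLEM

Shadow has a parameter $B=4^JD$, with $J\ge1$, which will be of order roughly $T^{2/3}$. It first obtains a $B$-close set $\mathcal V$ that contains $M^\star$.

If the dynamics are known, it takes $\mathcal V=\mathcal M=\{M^\star\}$ and spends $T_0=0$ rounds. Otherwise it uses Appendix A. There we show that, at a cost of $O(1)$ in the regret, $M^\star$ may be assumed to lie in a known finite set $\mathcal M$ with

$$\log|\mathcal M|=O\big(p^{-2}|\mathcal A||\mathcal O|\log(|\mathcal O|T/p)\big).$$

We also show that, with probability at least $1-1/T$, a suitable $\mathcal V\subseteq\mathcal M$ is found in $T_0=O(mLDB)$ rounds, where $L=\lceil\log(2m|\mathcal M|T^2)\rceil$.

**Hypotheses.** The algorithm runs exponential weights over entire hidden trajectories. A *hypothesis* is a tuple $\omega=(M,z_1,\dots,z_T)$. The initial distribution $w_1$ draws $M\in\mathcal V$, $\pi\in\Pi$ and an initial state uniformly, and then runs $\pi$ in $M$ for $T$ rounds.

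Let $\mu_t^\omega$ be the law of a single output from configuration $z_t$ in $M$. Put $q_M=Q^1_{M,c_0}$ and $\phi=|\mathcal A|/p$. Since $\rho_M\ge p$ and $c_0$ acts uniformly,

$$\mu^\omega_t(y)\le\phi\,q_M(y). \tag{8}$$

Separately, the algorithm keeps a Bayesian posterior $\psi$ on $\mathcal V$, which is initially uniform.

**Schedule.** The remaining time is divided into epochs. An epoch has $D$ idle rounds, followed by $4^J$ intervals of length $D$. We view these intervals as the leaves of a complete $4$-ary tree, and identify each node with the rounds below it.

The root is *open*. Each open internal node opens two of its four children, chosen uniformly and independently of other nodes. Its other two children are called *blind blocks*. The blind blocks and the $2^J$ open leaves partition the $B$ rounds.

Each leaf is open with probability $2^{-J}$. Define $\Gamma_{ij}=4^J\Pr(i\text{ and }j\text{ are open})$. Two given children of an open node are both opened with probability $1/6$. Hence

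$$\Gamma_{ii}=2^J,\qquad\Gamma_{ij}=\tfrac23\,2^{J-h}\quad(i\ne j), \tag{9}$$

where $h$ is the height of the lowest common ancestor of $i$ and $j$.

**Probes.** Toss fair coins numbered $0,\dots,4^J$. Leaf $i$ is *armed* if coin $i$ shows heads and coin $i-1$ shows tails. In each leaf $i$, choose a uniformly random round $t_i$. If the leaf is open and armed, the agent restarts during the $D$ rounds before $t_i$ and plays a uniformly random action on round $t_i$. It idles on the rest of each open leaf.

The restart always has room, because adjacent leaves are never both armed and blind blocks end with $D$ idle rounds. The probe's output $y_{t_i}$ has law $q_{M^\star}$, and it yields the estimate

$$\zeta_i(\omega)=4D\cdot\mathbf 1\{i\text{ armed}\}\cdot r_{t_i}(y_{t_i})\,\frac{\mu^\omega_{t_i}(y_{t_i})}{q_M(y_{t_i})},$$

with $0/0=0$. By Eq. (8), $0\le\zeta_i\le\beta$, where $\beta=4D\phi$.

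**Following trends.** Let $w$ be the distribution over hypotheses at the start of the epoch, and write $\mathrm E_w$ for the average over $\omega\sim w$. Put $\alpha=1/(J4^J\beta)$. For each leaf $j$, define

$$\theta_j=\alpha\,2^J\sum_{i<j,\ i\text{ open}}\Gamma_{ij}\,\zeta_i,\qquad w^j=(1+\theta_j-\mathrm E_w\theta_j)\,w. \tag{10}$$

A node of height $h$ contains at most $2^h$ open leaves, so Eq. (9) gives $0\le\theta_j\le1$. Thus $w^j$ is a probability distribution and $w^j\le2w$. All leaves $j$ of a blind block $I$ have the same $w^j$, which we denote by $w^I$.

---

**Algorithm 2**: Shadow

**input:** $B=4^JD$

**initialize:** obtain $\mathcal V$; set $w\leftarrow w_1$, $\psi\leftarrow$ uniform on $\mathcal V$, $\eta\leftarrow\alpha/4$

For each epoch:

1. Idle for $D$ rounds. Draw the schedule, the coins and the times $t_i$.
2. Visit the open leaves and blind blocks in order of time.
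   - At an open leaf $i$, probe if it is armed, and compute $\zeta_i$.
   - At a blind block $I$ with first round $t$, let $\nu$ be the law of $(M,z_t)$ under $w^I$. Play the strategy of Theorem 1 for $\nu$, $\psi$ and $\ell=|I|$. Update $\psi$ by Bayes' rule on the outputs of its runs.
3. Put $Z=2^J\sum_{i\text{ open}}\zeta_i$ and update $w\leftarrow w\,e^{\eta Z}/\mathrm E_we^{\eta Z}$.

---

**Theorem 4.** *Let $M^\star$ satisfy Assumption 1. For a choice of $B$ that does not depend on the rewards, the following bounds hold for every sequence $r_1,\dots,r_T$.*

*(a) If $M^\star$ is unknown, the regret of Shadow is at most*

$$d\,|\mathcal A|^{4/3}\big(m|\mathcal O|\log(m|\mathcal O|)\big)^{1/3}\,(2/p)^{O(\log\log T)}\;T^{2/3}.$$

*(b) If $M^\star$ is known, the regret of Shadow is*

$$O\Big(|\mathcal A|\,\big(d\log(2N/p)\big)^{1/3}\,\big(p^{-1}\log T\big)^{4/3}\;T^{2/3}\Big).$$

For fixed $p$, the factor $(2/p)^{O(\log\log T)}$ is a power of $\log T$. Part (b) does not involve $m$, so it allows policies that depend on the whole history. The following lemma analyzes one epoch.

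**Lemma 5.** *Suppose that $\mathcal V$ is $B$-close and contains $M^\star$. Condition on the past at the start of an epoch. Let $\psi$ and $\psi'$ be the posteriors at its start and end. Put $\Phi=\eta^{-1}\log\mathrm E_we^{\eta Z}$ and $\lambda=36/\alpha=144J\phi B$. The expected reward in the epoch is at least*

$$\mathbb E\,\Phi-\lambda\,\mathbb E\log\frac{\psi'(M^\star)}{\psi(M^\star)}-O\big((\kappa J+\phi\sqrt D)\sqrt B\big).$$

*Proof.* For functions of $\omega$, let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|^2$ denote covariance and variance under $w$. Imagine that a probe output is drawn in advance for every leaf, whether or not it is open. Then $(\zeta_i)$ is independent of the schedule, and $\zeta_i$ is independent of $\zeta_j$ whenever $|i-j|\ge2$.

Put $x_i=\mathbb E\zeta_i$, so that

$$x_i(\omega)=\sum_{t\in i}\sum_yr_t(y)\,\mu_t^\omega(y)\,\frac{q_{M^\star}(y)}{q_M(y)}.$$

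For a node $I$, let $x_I$ be the sum of $x_i$ over its leaves. Write $x$ for this sum at the root. Let $\bar x_I=\sum_{t\in I}\sum_yr_t(y)\mu_t^\omega(y)$. Eq. (8) and $B$-closeness at $h=1$ give

$$|x_I-\bar x_I|\le\gamma|I|,\quad\text{where }\gamma=2\phi/\sqrt B,\qquad\text{and}\qquad x_I=\bar x_I\ \text{ if }M=M^\star. \tag{11}$$

The central quantity is

$$V=\sum_{i,j}\Gamma_{ij}\langle x_i,x_j\rangle .$$

Write $\Gamma(h)$ for the value in Eq. (9) at height $h$, with $\Gamma(0)=2^J$ and $\Gamma(J+1)=0$. Each difference $\Gamma(h)-\Gamma(h+1)$ is at least $2/3$. Therefore

$$V=\sum_{h=0}^J\big(\Gamma(h)-\Gamma(h+1)\big)\sum_{I\text{ of height }h}\|x_I\|^2\ \ge\ \frac23\sum_{\text{all nodes }I}\|x_I\|^2. \tag{12}$$

We will show that estimation costs $\alpha V/4$, uncertainty about the dynamics costs another $\alpha V/4$, and following trends earns $\alpha V/2$.

*The cost of estimation.* We have $\mathbb EZ=x$ and $\mathbb E\|Z\|^2=\sum_{i,j}\Gamma_{ij}\mathbb E\langle\zeta_i,\zeta_j\rangle$. This sum differs from $V$ only in the terms with $|i-j|\le1$. There are at most $3\cdot4^J$ of these, and each differs by at most $2^J\beta^2/2$. Since $0\le\eta Z\le1$, and $e^u\le1+u+u^2$ for $u\le1$, we get

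$$\mathbb E\Phi\ \le\ \mathrm E_wx+\eta\,\mathbb E\|Z\|^2\ \le\ \mathrm E_wx+\frac\alpha4V+\frac\alpha2\,8^J\beta^2. \tag{13}$$

*The gain from trends.* By Eq. (10), $\mathrm E_{w^j}x_j=\mathrm E_wx_j+\langle\theta_j,x_j\rangle$. Also $\mathbb E\theta_j=\alpha\sum_{i<j}\Gamma_{ij}x_i$. Summing over all leaves and using $\|x_i\|\le\beta/2$,

$$\mathbb E\sum_j\mathrm E_{w^j}x_j=\mathrm E_wx+\alpha\sum_{i<j}\Gamma_{ij}\langle x_i,x_j\rangle\ \ge\ \mathrm E_wx+\frac\alpha2V-\frac\alpha8\,8^J\beta^2.$$

The open leaves contribute at most $2^J\beta$ to the left side. Put $\bar R_I=\mathrm E_{w^I}\bar x_I$. By Eq. (11),

$$\mathbb E\sum_{I\text{ blind}}\bar R_I\ \ge\ \mathrm E_wx+\frac\alpha2V-\frac\alpha8\,8^J\beta^2-2^J\beta-\gamma B. \tag{14}$$

*The reward in a blind block.* Fix a blind block $I$ of length $\ell$, and condition on the schedule and on the past at its start. For a string $y$ indexed by $I$, put $R(y)=\sum_{t\in I}r_t(y_t)$, with $r_t(*)=0$.

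The density of $w^I$ with respect to $w_1$ depends only on $M$ and on configurations before $I$. So under $w^I$, the configurations within $I$ follow the dynamics of $M$. Hence $\mathbb E_{P_\nu}R=\bar R_I$.

Along a target trajectory, $R-\bar x_I$ is a sum of martingale differences with total variance at most $\ell/4$. Since $w^I\le2w$, the variance of $x_I$ under $w^I$ is at most $2\|x_I\|^2$. Together with Eq. (11), this gives

$$\mathrm{Var}_{P_\nu}R\le\big(\sqrt2\|x_I\|+\gamma\ell+\sqrt\ell/2\big)^2\le6\|x_I\|^2+3\gamma^2\ell^2+\ell. \tag{15}$$

Since $\lambda\ge\ell$, the function $g=-(\lambda/e)\exp\big((\bar R_I-R)/\lambda\big)$ is a test. Let $\mathbb E^{\rm mix}$ denote expectation when the environment is drawn from the current posterior. Theorem 1 gives

$$\mathbb E^{\rm mix}e^{(\bar R_I-R(\hat y))/\lambda}\le\mathbb E_{P_\nu}e^{(\bar R_I-R)/\lambda}+\frac{e\kappa\sqrt\ell}\lambda\le1+\frac{\mathrm{Var}_{P_\nu}R}{\lambda^2}+\frac{e\kappa\sqrt\ell}\lambda .$$

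Let $\mathrm{KL}_I$ be the relative entropy of the block's transcript under $M^\star$ with respect to its law under the mixture. The Donsker–Varadhan inequality states that $\mathbb EF\le\mathrm{KL}_I+\log\mathbb E^{\rm mix}e^F$ for any function $F$ of the transcript. So in the true environment,

$$\mathbb E\,R(\hat y)\ \ge\ \bar R_I-\frac{\mathrm{Var}_{P_\nu}R}{\lambda}-e\kappa\sqrt\ell-\lambda\,\mathrm{KL}_I. \tag{16}$$

*Summing over the blind blocks.* By Bayes' rule, $\mathrm{KL}_I$ is the expected increase in the log-posterior of $M^\star$ during $I$. These terms telescope. There are $2^{J-h}$ blind blocks of each height $h<J$, so $\sum_I\sqrt{|I|}=J\sqrt B$. By Eqs. (12) and (15), the variance terms sum to at most

$$\frac{9V+3\gamma^2B^2+B}{\lambda}\ \le\ \frac\alpha4V+\phi .$$

Now sum Eq. (16), insert Eq. (14), and subtract Eq. (13). The terms in $V$ cancel. Apart from the posterior term, the remaining loss is at most

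$$\alpha8^J\beta^2+2^J\beta+\gamma B+\phi+e\kappa J\sqrt B .$$

Since $\alpha8^J\beta^2\le2^J\beta=4\phi\sqrt{DB}$ and $\gamma B=2\phi\sqrt B$, the lemma follows. $\square$

*Proof of Theorem 4.* Failure to find a suitable $\mathcal V$ contributes at most $1$ to the regret, so condition on a successful outcome. Fix $\pi\in\Pi$ and an initial state $s$. Let $w^\star$ be the law of the hypothesis generated by $(M^\star,\pi,s)$. Then $w_1\ge e^{-\Lambda}w^\star$, where $\Lambda=\log(2|\mathcal M|N/p)$.

Index the complete epochs by $i$. Their potentials telescope, and Jensen's inequality gives

$$\sum_i\Phi_i=\frac1\eta\log\mathrm E_{w_1}\exp\Big(\eta\sum_iZ_i\Big)\ \ge\ \mathrm E_{w^\star}\sum_iZ_i-\frac\Lambda\eta .$$

By Eq. (11), the expectation of $\mathrm E_{w^\star}\sum_iZ_i$ is exactly the competitor's expected reward on the leaves of these epochs. This omits the first $T_0$ rounds, $D$ rounds per epoch, and fewer than $2B$ final rounds.

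Over all epochs, the log-posterior of $M^\star$ increases by at most $\log|\mathcal V|\le\Lambda$. We now sum Lemma 5 over at most $T/B$ epochs. Since $1/\eta$ and $\lambda$ are $O(J\phi B)$, and $J\le\log T$, the regret is

$$O\big(C_1B+C_2T/\sqrt B\big).$$

Here $C_2=(\kappa+\phi\sqrt D)\log T$. In case (b), $C_1=\phi\Lambda\log T$. In case (a), $C_1=\phi\Lambda\log T+mLD$.

We claim that $B$ can be chosen to make the regret $O\big((C_1C_2^2)^{1/3}T^{2/3}\big)$. If $C_1C_2^2>T/64$, this holds for any way of playing. Otherwise $(C_2T/C_1)^{2/3}$ lies between $4D$ and $T/4$, and we round it up to a power of $4$ to get $B$. Substituting $D=O(dp^{-1}\log T)$, the values of $\kappa$ from Theorem 1, the bound on $\log|\mathcal M|$, and $N\le m$ gives both parts. $\square$

The exponent $2/3$ is optimal. Dekel et al. (2014) consider the two-armed bandit with losses $\xi_t(a)\in[0,1]$ and unit switching costs. They prove that every player has regret at least $T^{2/3}/(100\log_2T)$ on some loss sequence. To embed this game, take $\mathcal S=\mathcal A=\mathcal O=\{1,2\}$, $o_t=s_t$, $s_{t+1}=a_t$, and

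$$r_t(a,o)=1-\big(\xi_t(a)+\mathbf 1\{a\ne o\}\big)/2 .$$

Assumption 1 holds with $d=1$ and $p=1/2$. The regret against the two constant policies is $\Omega(T^{2/3}/\log T)$. Together with Theorem 4, this shows that the minimax regret for communicating POMDPs is $\tilde\Theta(T^{2/3})$, whether or not the dynamics are known.

## 5 DISCUSSION

With adversarial rewards and bandit feedback, communicating POMDPs with unknown dynamics have the same minimax exponent as known deterministic MDPs. Shadow never needs to identify the hidden state or the dynamics. It only needs to reproduce the outputs of its competitor, and connectivity is enough for that.

Several questions remain. Shadow solves a game of exponential size in each blind block, and we do not know whether a polynomial-time algorithm attains this rate when the dynamics are known. Our bounds are tight only in $T$, and only up to logarithmic factors. For unknown dynamics, can $(2/p)^{O(\log\log T)}$ be replaced by a fixed polynomial in $1/p$ and $\log T$? How much of the dependence on $m$ is necessary? Finally, our analysis requires the dynamics to stay fixed. It would be useful to know how much they may change before polynomial rates are lost.

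**References**

R. Arora. Minimax-optimal policy regret in partially observable Markov games. arXiv:2606.02363, 2026.

R. Arora, O. Dekel, and A. Tewari. Deterministic MDPs with adversarial rewards and bandit feedback. In *Uncertainty in Artificial Intelligence*, 2012a.

R. Arora, O. Dekel, and A. Tewari. Online bandit learning against an adaptive adversary: from regret to policy regret. In *International Conference on Machine Learning*, 2012b.

P. Auer, N. Cesa-Bianchi, Y. Freund, and R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM Journal on Computing*, 32(1):48–77, 2002.

N. Cesa-Bianchi, O. Dekel, and O. Shamir. Online learning with switching costs and other adaptive adversaries. In *Advances in Neural Information Processing Systems*, 2013.

G. Chandrasekaran and A. Tewari. Learning in online MDPs: Is there a price for handling the communicating case? In *Uncertainty in Artificial Intelligence*, 2023.

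Y. Dai, H. Luo, and L. Chen. Follow-the-perturbed-leader for adversarial Markov decision processes with bandit feedback. In *Advances in Neural Information Processing Systems*, 2022.

A. Daniely and Y. Mansour. Competitive ratio vs regret minimization: achieving the best of both worlds. In *Algorithmic Learning Theory*, 2019.

O. Dekel, J. Ding, T. Koren, and Y. Peres. Bandits with switching costs: $T^{2/3}$ regret. In *ACM Symposium on Theory of Computing*, 2014.

O. Dekel and E. Hazan. Better rates for any adversarial deterministic MDP. In *International Conference on Machine Learning*, pages 675–683, 2013.

E. Even-Dar, S. M. Kakade, and Y. Mansour. Reinforcement learning in POMDPs without resets. In *International Joint Conference on Artificial Intelligence*, 2005.

E. Even-Dar, S. M. Kakade, and Y. Mansour. Online Markov decision processes. *Mathematics of Operations Research*, 34(3):726–736, 2009.

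U. Feige, T. Koren, and M. Tennenholtz. Chasing ghosts: Competing with stateful policies. arXiv:1407.7635, 2014.

W. Feller. *An Introduction to Probability Theory and Its Applications*, volume II. Wiley, second edition, 1971.

M. Jafarnia-Jahromi, R. Jain, and A. Nayyar. Online learning for unknown partially observable MDPs. In *Artificial Intelligence and Statistics*, 2022.

M. Kapralov and R. Panigrahy. Prediction strategies without loss. In *Advances in Neural Information Processing Systems*, 2011.

Q. Liu, A. Chung, C. Szepesvári, and C. Jin. When is partially observable reinforcement learning not scary? In *Conference on Learning Theory*, 2022.

G. Neu, A. György, C. Szepesvári, and A. Antos. Online Markov decision processes under bandit feedback. In *Advances in Neural Information Processing Systems*, 2010.

A. Russo, A. M. Metelli, and M. Restelli. Achieving $\tilde O(\sqrt T)$ regret in average-reward POMDPs with known observation models. arXiv:2501.18790, 2025.

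Y. Xiong, N. Chen, X. Gao, and X. Zhou. Sublinear regret for learning POMDPs. arXiv:2107.03635, 2021.

## A FINDING A CLOSE SET OF MODELS

For each $n\le1/p$, consider the kernels on $n$ states that satisfy Assumption 1 with the given sweep. Partition them into cells by rounding each entry down to a multiple of $1/(n|\mathcal O|T^2)$. Let $\mathcal M$ contain one kernel from each nonempty cell. A kernel has $n^2|\mathcal A||\mathcal O|$ entries, which gives the bound on $\log|\mathcal M|$ stated in Section 4.

Two kernels in the same cell differ by at most $T^{-2}$ in total variation at every state-action pair. Replacing the true kernel by its representative therefore changes the law of any $T$-round interaction by at most $1/T$, and the regret by at most $2$. So we may assume $M^\star\in\mathcal M$.

**Lemma 6.** *Let $L=\lceil\log(2m|\mathcal M|T^2)\rceil$. In $O(mLDB)$ rounds, the agent can find a set $\mathcal V\subseteq\mathcal M$ that, with probability at least $1-1/T$, is $B$-close and contains $M^\star$.*

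*Proof.* For each $c\in\mathcal C$ and $h\in\{1,4,\dots,B\}$, collect a batch of $k=12LB/h$ runs from $c$, each with $h$ outputs. Since $D\ge\log T$, the total number of rounds is

$$m\sum_h\frac{12LB}{h}(h+D)=O(mLDB).$$

Let $\mathcal V$ consist of the models whose likelihood on every batch is at least $e^{-L}$ times the maximum over $\mathcal M$.

Fix a batch and a model $M$. Let $F$ be the likelihood ratio of $M$ to $M^\star$ on that batch. Since $\mathbb EF\le1$, we have $\Pr(F>e^L)\le e^{-L}$.

Suppose that $\Delta=\mathrm{TV}(Q^h_{M,c},Q^h_{M^\star,c})$ exceeds $\frac12\sqrt{h/B}$. The Hellinger affinity of the two laws is at most $\sqrt{1-\Delta^2}$, and the runs are independent. Hence

$$\Pr(F\ge e^{-L})\le e^{L/2}\,\mathbb E\sqrt F\le\exp\big(L/2-k\Delta^2/2\big)\le e^{-L}.$$

There are at most $mT$ batches. So with probability at least $1-2mT|\mathcal M|e^{-L}\ge1-1/T$, none of these events occurs. In that case $M^\star\in\mathcal V$, and every $M\in\mathcal V$ has $\Delta\le\frac12\sqrt{h/B}$ for every $c$ and $h$. The triangle inequality shows that $\mathcal V$ is $B$-close. $\square$

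If the procedure fails and a later step of Algorithm 2 is undefined, the agent plays arbitrarily from then on.
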